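# Bulk electrolytes conduct at every temperature: size-independent bounds in the finite field formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite field formalism expresses the conductivity of an electrolyte as a Green–Kubo integral, and it yields the Stillinger–Lovett conditions once the system is assumed to be a conductor. Here that assumption is proved. We treat a 1:1 salt in a rigid polar solvent at fixed composition, with Lennard-Jones cores, Ewald electrostatics and a Langevin thermostat of friction $\gamma$. At constant Maxwell field, the real part of the conductivity is at least $c\gamma/(1+\gamma^2+\omega^2)$, where $c>0$ does not depend on the size of the cell. This holds at every positive temperature and concentration, with no assumption about the phase or the decay of correlations. At constant electric displacement, the relaxation time of the Maxwell field stays bounded in the thermodynamic limit, which is a dynamical form of perfect screening. The proof uses an exactly divergence-free flow in configuration space that carries an ion through its neighbours, together with size-independent bounds on the local energy and potential.

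## I. Introduction

Charge transport by dissolved ions governs batteries, electrolysis and signalling in cells. Molecular dynamics (MD) in a periodic cell is the usual way to connect it to molecular forces. The finite field Hamiltonians [1] allow such a cell to be held at a fixed Maxwell field $\mathbf E$ or a fixed displacement $\mathbf D$. Cox and Sprik (CS) [2] applied them to bulk electrolytes, building on the work of Caillol, Levesque and Weis [3]. At constant $\mathbf E$ they obtained the linear response formula

$$\sigma(\zeta)=\frac{\beta}{\Omega}\int_0^\infty dt\,e^{-\zeta t}\langle J(t)J(0)\rangle,\qquad \zeta=\lambda-i\omega. \tag{1}$$

Here $\beta=1/k_{\rm B}T$, $\Omega$ is the volume, $J$ is the total current along $x$, and $\lambda\downarrow0$ is understood. At constant $\mathbf D$ they obtained the Stillinger–Lovett (SL) conditions [4] by sending the dielectric constant of the solution to infinity. Equation (1) remains the starting point for molecular theories of impedance [5].

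Neither derivation shows that the system conducts. The static limit of Eq. (1) could tend to zero as the cell grows. In two dimensions a Coulomb gas does become a dielectric at low temperature [6]. In three dimensions, simulations have indicated an apparent conductor–insulator transition [7] and a weakly conducting or insulating phase of ion chains [8]. The standard reply is that an ion pair has a finite binding energy, so some ions are always free. That argument is heuristic, and it does not show that those ions can move through a dense medium.

The purpose of this article is to prove that the conductivity stays positive, for force fields of the kind that CS simulate. To our knowledge this has not been done before. The classical rigorous results on screening are static, and require weak coupling or assumptions on the decay of correlations [9]. Lower bounds on transport are known for lattice gases with short-range forces [10], for the self-diffusion of Brownian hard spheres [11], and for one Langevin particle in a periodic potential [12].

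We draw on several existing ideas. Bounding transport from below by a trial flow is Thomson's principle, recently formulated for particle systems by Shapira [13]. Trial functions for Hamiltonian dynamics with noise are used, for example, in Ref. [14]. Our equilibrium estimates combine Ruelle's method of the largest overfilled cube [15] with the screening idea that Armstrong and Serfaty used for the one-component plasma [16]. The flow is a kind of backflow, built from a map similar to those used in cloaking [17].

Section II states the results and a variational inequality. Section III gives the equilibrium estimates and constructs the flow. The proofs for constant $\mathbf E$ and constant $\mathbf D$ are completed in Sec. IV, and Sec. V is a summary.

## II. Theoretical outline

The cell $\mathbb T$ is a periodic cube of side $L$. It contains $N_s$ cations of charge $e$, $N_s$ anions of charge $-e$, and $N_w$ rigid neutral molecules. We assume

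$$n_0\le N_s/\Omega\le n_1,\qquad 0\le N_w/\Omega\le n_1, \tag{2}$$

where $0<n_0<n_1$ are arbitrary. Particle $k$ has a centre $\mathbf r_k$, a net charge $q_k$ and a smooth charge cloud $\rho_k$. The cloud is spherical for an ion and rotates with the body for a molecule. A configuration $\Gamma$ has potential energy

$$H=\sum_{k<l}u_{kl}(r_{kl})+\frac1{8\pi}\int_{\mathbb T}|\nabla\phi|^2. \tag{3}$$

Here $\phi$ is the periodic solution, with zero mean, of $-\nabla^2\phi=4\pi(\rho-\bar\rho)$, where $\rho=\sum_k\rho_k$. The mean $\bar\rho$ vanishes in all physical configurations. Up to a constant, the last term of Eq. (3) is the tin-foil Ewald energy.

We choose the unit of length so that the clouds have radius at most 1 and $u_{kl}(r)=0$ for $r\ge1$. The potentials depend only on the two species, are smooth for $r>0$, and satisfy

$$\lim_{r\to0}r^{12}u_{kl}(r)=A_{kl}>0,\qquad |u_{kl}'(r)|\le Cr^{-13}. \tag{4}$$

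This covers SPC/E water with Joung–Cheatham ions, provided the Lennard-Jones terms are cut off smoothly and the point charges are spread over an arbitrarily small radius. No charge symmetry is required, and $N_w=0$ is allowed.

The dynamics is Hamiltonian, with a Langevin thermostat that acts on all linear and angular momenta at rate $\gamma>0$. Its generator is $\mathcal L=\mathcal A+\gamma\mathcal S$, where $\mathcal A$ is the Liouville operator and $\mathcal S$ is the Ornstein–Uhlenbeck operator in the momenta. As usual, the energy is a Lyapunov function, so collisions do not occur and the canonical distribution is stationary.

Canonical averages are written $\langle\cdot\rangle$, and $\|B\|_r=\langle|B|^r\rangle^{1/r}$. Positive constants $c$ and $C$ may depend on the force field, the masses, $\beta$, $n_0$ and $n_1$. They never depend on $L$, $\gamma$, $\zeta$ or $\mathbf D$. We assume that $L$ exceeds such a constant.

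### A. Bounds on the conductivity

Let $\mathbf M$ be the itinerant dipole moment of the cell. The current $J$ may be either $\dot M_x$ or its ionic part. Averages in Eq. (1) are taken at $\mathbf E=0$.

**Theorem 1.** *For all $\gamma>0$, $\lambda>0$ and real $\omega$,*

$$c\,\frac{\gamma+\lambda}{1+(\gamma+\lambda)^2+\omega^2}\le\operatorname{Re}\sigma(\lambda-i\omega)\le\frac{C}{\gamma+\lambda}. \tag{5}$$

These bounds survive the limits $\lambda\to0$ and $L\to\infty$ in either order. The static conductivity is therefore at least $c\gamma/(1+\gamma^2)$. The imaginary part of $\epsilon(\omega)=1+4\pi i\sigma/\omega$ then diverges as $1/\omega$, which is the divergence that CS assume.

### B. Stillinger–Lovett conditions

At constant displacement the potential energy is [1,2]

$$H_D=H+\frac{\Omega}{8\pi}|\mathbf E|^2,\qquad \mathbf E=\mathbf D-\frac{4\pi\mathbf M}{\Omega}. \tag{6}$$

A state now consists of a configuration in $\mathbb T$, a branch of $\mathbf M$, and the momenta. Define

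$$X=\Big(\frac{\beta\Omega}{4\pi}\Big)^{1/2}E_x,\qquad \mathcal C(t)=\langle X(t)X(0)\rangle,\qquad \hat{\mathcal C}(\lambda)=\int_0^\infty e^{-\lambda t}\mathcal C(t)\,dt.$$

**Theorem 2.** *The following hold for every $\mathbf D$.*

*(a) Up to errors $O(e^{-cL})$,*

$$\langle\mathbf E\rangle=0,\qquad \frac{4\pi\beta}{\Omega}\langle(\delta M_x)^2\rangle=1,\qquad \frac{4\pi\beta}{\Omega}\langle\delta M_{x,\rm wat}\,\delta M_x\rangle=0. \tag{7}$$

*(b) For all $\gamma>0$ and $\lambda>0$,*

$$0\le\hat{\mathcal C}(\lambda)\le C\Big(\gamma+\frac1\gamma+\frac1{\lambda L}\Big). \tag{8}$$

Part (a) gives the SL conditions of CS. It follows from a sum over the branches of $\mathbf M$, in the spirit of Ref. [18], and would be true even if the dynamics never changed branch. The substantial statement is (b), which shows that the screened state is actually reached.

### C. A variational inequality

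Let $\mathbf V=(\mathbf V_k)$ be a $C^1$ function of the configuration that assigns a vector to each centre. With $\mathbf p_k$ the linear momentum of particle $k$, put

$$f=\sum_k\mathbf V_k\cdot\mathbf p_k,\qquad \operatorname{Div}\mathbf V=\sum_k(\nabla_k\cdot\mathbf V_k-\beta\,\mathbf V_k\cdot\nabla_kH).$$

At constant $\mathbf D$ we replace $H$ by $H_D$ and write $\operatorname{Div}_D$. The symbol $\nabla\mathbf V$ collects all derivatives with respect to centres and orientations, and $|\cdot|$ is the Euclidean norm over all components.

Let $B$ be $J$ or $X$, and let $v=(\zeta-\mathcal L)^{-1}B$. Then $\langle Bv\rangle$ is the Laplace transform of the autocorrelation function of $B$.

**Lemma 1.** *If $\mathbf V$, $\nabla\mathbf V$ and $\operatorname{Div}\mathbf V$ are square integrable, then*

$$\big|\langle fB\rangle-\beta^{-1}\langle v\operatorname{Div}\mathbf V\rangle\big|^2\le C\,\frac{|\zeta+\gamma|^2\langle|\mathbf V|^2\rangle+\langle|\nabla\mathbf V|^2\rangle}{\lambda+\gamma}\,\operatorname{Re}\langle Bv\rangle. \tag{9}$$

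*Proof.* Let $v_0$ be the average of $v$ over the momenta. Since $\mathcal A$ is antisymmetric and $-\mathcal S$ has spectral gap 1,

$$\operatorname{Re}\langle Bv\rangle=\lambda\|v\|_2^2-\gamma\langle\bar v\mathcal Sv\rangle\ge\lambda\|v\|_2^2+\gamma\|v-v_0\|_2^2. \tag{10}$$

The singular forces cause no difficulty. By hypoellipticity $v$ is smooth away from collisions, and the equality is Itô's formula for the variance of its martingale part. Itô's formula also places $f$ in the domain of $\mathcal L^*=-\mathcal A+\gamma\mathcal S$.

We have $\mathcal Sf=-f$ and

$$\mathcal Af=\sum_k(\dot{\mathbf V}_k\cdot\mathbf p_k-\mathbf V_k\cdot\nabla_kH)=\beta^{-1}\operatorname{Div}\mathbf V+\mathcal Q.$$

By equipartition, $\mathcal Q$ is a quadratic form in the momenta minus its Maxwell average. Its mean square at fixed configuration is at most $C|\nabla\mathbf V|^2$. Hence

$$\langle fB\rangle=\langle v(\zeta-\mathcal L^*)f\rangle=\beta^{-1}\langle v\operatorname{Div}\mathbf V\rangle+\big\langle(v-v_0)[(\zeta+\gamma)f+\mathcal Q]\big\rangle.$$

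The Cauchy–Schwarz inequality and Eq. (10) give Eq. (9). ∎

## III. Methods

We need a field with $\operatorname{Div}\mathbf V=0$ that transports charge and has mean square of order $\Omega$. Such a field contains inverse Boltzmann factors, so we first bound exponential moments of the local energy and potential. All averages in this section are at $\mathbf E=0$.

### A. Elementary estimates

Define the energy content of a region $R$ by

$$h(R)=\int_R|\nabla\phi|^2+\sum_{\mathbf r_k\in R}\Big(1+\sum_{l\ne k,\;r_{kl}<1}r_{kl}^{-12}\Big).$$

Let $h_x$ and $n_x$ be the energy content and particle number of the ball of radius 10 about a point $x$. Let $\Phi_x$ be the mean of $\phi$ over the unit ball about $x$.

Consider any group of $n$ particles. Let $U$ be its short-range energy and $W$ the sum of $r_{kl}^{-12}$ over its pairs with $r_{kl}<1$. Let $n_c$ be its occupation numbers in a grid of cubes with side between $1/4$ and $1/2$. Then

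$$\sum_cn_c^5\le C(n+W),\qquad cW-Cn\le U\le CW. \tag{11}$$

For the first inequality, divide a cube with $n_c\ge2$ into $\lfloor(n_c/2)^{1/3}\rfloor^3$ equal parts. At least half of its particles then have a neighbour within $Cn_c^{-1/3}$. The second follows from Eq. (4), because the number of interacting pairs is at most $C\sum n_c^2\le\eta W+C_\eta n$ for any $\eta>0$. In particular $n_x\le Ch_x^{1/5}$.

If a charge distribution $\tau$ lies within distance 10 of $x$ and $|\tau|\le m$, then

$$\int\tau\phi=\Phi_x\!\int\tau+O(mh_x^{1/2}),\qquad |\nabla\phi_\tau(y)|\le\frac{Cm}{(1+|x-y|)^2},\qquad \int|\nabla\phi_\tau|^2\le Cm^2. \tag{12}$$

Here $\phi_\tau$ is the potential of $\tau$. The first relation is the Poincaré inequality. The others follow from the bound $C/r^2$ on the gradient of the periodic Green function.

For a composition $N=(N_s,N_w)$, write $Z(N)=\int e^{-\beta H}d\Gamma$. The measure $d\Gamma$ includes the factorials and normalized orientation integrals. It factorizes over disjoint regions, and all configurations in a region $R$ have total measure $e^{3|R|}$.

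Place the particles near distinct sites of a fixed fine lattice, with each cation next to an anion. Then $\rho$ is the divergence of a bounded field and $H\le C\Omega$, so $Z\ge e^{-C\Omega}$. Equation (11) gives $H\ge c\,h(\mathbb T)-C\Omega$. There is therefore a constant $K_0$ with

$$\Pr[h(\mathbb T)>t]\le e^{-ct}\qquad(t\ge K_0\Omega). \tag{13}$$

Translation invariance then gives $\langle h_x\rangle\le C$. These facts do not use the lower bound in Eq. (2).

Now add a fixed neutral set of particles, giving a composition $N^+$. Assign each added particle $k$ to the unit ball about a point $x_k\in\{x,y\}$. Widom's insertion identity [19] reads

$$Z(N^+)\langle\mathcal N\rangle_{N^+}=Z(N)\Big\langle\int e^{-\beta\Delta H}\Big\rangle_N. \tag{14}$$

The integral runs over the added coordinates, and $\mathcal N$ counts ordered tuples of the given species in the given balls.

To bound the integral, confine the added particles to small, mutually separated balls. Exclude the points within $c(1+n_x+n_y)^{-1/3}$ of an existing centre, which removes at most half of each ball. On the remainder, the mean short-range energy is at most $C(1+n_x+n_y)^4$. Jensen's inequality and Eq. (12) give

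$$\int e^{-\beta\Delta H}\ge c\exp\Big[-\beta\sum_kq_k\Phi_{x_k}-C(h_x+h_y)^{4/5}\Big]. \tag{15}$$

**Lemma 2.** *If $N^+$ has one more molecule or one more ion pair than $N$, then $Z(N)\le CZ(N^+)$. This needs only the upper bounds in Eq. (2). For an added pair, with $N_s\ge n_0\Omega$, we also have $Z(N^+)\le CZ(N)$.*

*Proof.* For the first claim take $x=y$ in Eqs. (14) and (15). The potential cancels, and $\langle\mathcal N\rangle\le\langle n_x^2\rangle\le C$.

For the second, consider a configuration of $N^+$ with $h(\mathbb T)\le K_0\Omega$. Take a partition of unity $\chi_a$ with supports of diameter at most $\ell$ and $\sum_a|\nabla\chi_a|\le C/\ell$. Let $N_a^\pm$ be the sum of $\chi_a(\mathbf r_k)$ over cations or anions. Gauss's law gives

$$e\sum_a|N_a^+-N_a^-|\le\frac C\ell\Big(\Omega+\int|\nabla\phi|\Big)\le\frac{C\Omega}{\ell}.$$

A cation with no anion within distance $\ell$ contributes only to terms with $N_a^-=0$. For a large fixed $\ell$ there are thus at most $N_s/3$ such cations.

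Next consider cations whose surrounding ball of radius $\ell+10$ has energy content above $K'$. They occupy at most $C_\ell\Omega/K'$ grid cubes. By Cauchy–Schwarz and Eq. (11), they number at most $C_\ell\Omega/\sqrt{K'}$, which is below $N_s/3$ for a large fixed $K'$.

Each remaining cation can be deleted, together with a nearby anion, with a bounded change in energy. So the mean number of such removable pairs is at least $c\Omega$. The insertion identity, restricted to these pairs, gives $c\Omega Z(N^+)\le C\Omega Z(N)$. ∎

### B. Local energy and potential

**Lemma 3.** *There is a constant $\theta>0$ such that $\langle e^{\theta h_x}\rangle\le C$.*

*Proof.* Let $Q_\ell=[-\ell,\ell]^3$. For $\ell\le L/4$, consider the event

$$\mathcal B_\ell=\{h(Q_\ell)>K\ell^3,\ \ h(Q_{\ell+6})\le K(\ell+6)^3\}.$$

We show that it is unlikely, by emptying the cube and screening the charge left outside. The parameters $K$ and $\Lambda$ are large, and $\ell\ge\ell_0(K,\Lambda)$. Constants without subscripts do not depend on them.

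*Residual charge.* On $\mathcal B_\ell$ the shell $S=Q_{\ell+6}\setminus Q_\ell$ has $h(S)\le CK\ell^2$. Remove all particles with centres in $Q_{\ell+3}$. By Eq. (11) their number satisfies $N^{\rm in}\le C\sqrt K\ell^3$. Write $\rho=\rho^{\rm in}+\rho^{\rm out}$ and $\mathbf F=-\nabla\phi$.

Let $\chi$ be a cutoff with bounded gradient, equal to 0 on $Q_{\ell+1}$ and to 1 outside $Q_{\ell+5}$. Then

$$\nabla\cdot(\chi\mathbf F)=4\pi(\rho^{\rm out}+\tau),\qquad \tau=\chi\rho^{\rm in}-(1-\chi)\rho^{\rm out}+\frac{\nabla\chi\cdot\mathbf F}{4\pi}.$$

The charge $\tau$ is supported in $S$ and involves only particles centred in $S$. Hence $\int\tau^2\le CK\ell^2$. Moreover $\int\tau=-\int\rho^{\rm out}$ is an integer multiple of $e$.

*Screening ions.* Tile $Q_{\ell+6}$ by $\Lambda^3$ cubes $C_a$ of side $b=2(\ell+6)/\Lambda$, and put $t_a^2=\int_{C_a}\tau^2$. Rounding partial sums gives integers $\nu_a$ with

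$$e\sum_a\nu_a=\int\tau,\qquad \Big|e\nu_a-\int_{C_a}\tau\Big|\le e,\qquad |\nu_a|\le Cb\,t_a+1.$$

The last bound holds because $S\cap C_a$ has volume at most $Cb^2$. In particular $\sum|\nu_a|\le C_{K,\Lambda}\ell^2$.

Take the cube concentric with $C_a$ and of half its side. Divide it into $\lceil|\nu_a|^{1/3}\rceil^3$ subcubes, whose side grows at least as $\ell^{1/3}$. In each of the first $|\nu_a|$ subcubes, put an ion with the sign of $\nu_a$ anywhere in the central unit ball. These ions have no short-range interactions. Call their charge $\rho^{\rm new}$, and call the resulting neutral configuration $\Gamma'$.

Let $\varphi$ be a test function on $Q_{\ell+6}$, with mean $\varphi_a$ on $C_a$, and put $I_a^2=\int_{C_a}|\nabla\varphi|^2$. Then

$$\Big|\int_{C_a}\tau(\varphi-\varphi_a)\Big|\le C\sqrt b\,t_aI_a,$$

$$\Big|\int_{C_a}\rho^{\rm new}(\varphi-\varphi_a)\Big|\le C\big(|\nu_a|^{1/2}+|\nu_a|b^{-1/2}\big)I_a,$$

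$$\Big|\sum_a\varphi_a\int_{C_a}(\rho^{\rm new}-\tau)\Big|\le C_\Lambda\Big(\sum_aI_a^2\Big)^{1/2}.$$

The first line is the trace inequality, integrated across the thickness of the shell. For the second, spread each ion uniformly over its subcube. By the scale-invariant Sobolev–Poincaré inequality, this costs a constant times the $L^2$ norm of $\nabla\varphi$ on that subcube. The resulting density is at most $C|\nu_a|/b^3$, and the Poincaré inequality on $C_a$ applies. The third line holds because the coefficients of $\varphi_a$ are bounded and sum to zero.

By duality, the Neumann problem in $Q_{\ell+6}$ gives a field $\mathbf F'$, vanishing outside that cube, with

$$\nabla\cdot\mathbf F'=4\pi(\rho^{\rm new}-\tau),\qquad \int|\mathbf F'|^2\le CK\ell^3/\Lambda+C_{K,\Lambda}\ell^2.$$

*Energy gain.* The field $\chi\mathbf F+\mathbf F'$ has the correct divergence for $\Gamma'$. The electrostatic field minimizes $\int|\cdot|^2$ among all such fields. The short-range energy between removed and retained particles is at most $Ch(S)$ in absolute value. With Eq. (11), we obtain

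$$H(\Gamma)-H(\Gamma')\ge c\,h(Q_\ell)-C\sqrt K\ell^3-CK\ell^3/\Lambda-C_{K,\Lambda}\ell^2\ge c'K\ell^3.$$

*Counting.* Average the bound $e^{-\beta H(\Gamma)}\le e^{-\beta c'K\ell^3}e^{-\beta H(\Gamma')}$ over the allowed positions of the new ions, which have measure at least 1. Then integrate over $\Gamma\in\mathcal B_\ell$.

The removed particles contribute at most $e^{C\ell^3}$, and the number of patterns $(\nu_a)$ is polynomial in $\ell$. The retained and new particles contribute at most $Z(N')$, where $N'$ is the composition of $\Gamma'$. It has no extra solvent, and it differs from $N$ by at most $C\sqrt K\ell^3$ particles. Lemma 2, applied with $2n_1$ in place of $n_1$, gives $Z(N')\le e^{C\sqrt K\ell^3}Z(N)$. For large $K$ we conclude that $\Pr[\mathcal B_\ell]\le e^{-\ell^3}$.

Finally, suppose that $h(Q_\ell)>K\ell^3$ for some multiple $\ell\ge\ell_0$ of 6. Let $\ell'$ be the largest multiple of 6 with this property, reading $Q_{\ell'}$ as $\mathbb T$ when $\ell'\ge L/2$. Either $\mathcal B_{\ell'}$ occurs, or $h(\mathbb T)>K\max(\ell,L/4)^3$. With $K\ge64K_0$, Eq. (13) controls the second case. Hence $\Pr[h(Q_\ell)>K\ell^3]\le Ce^{-c\ell^3}$, which proves the lemma. ∎

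**Lemma 4.** *For every real $t$, $\langle e^{t\Phi_x}\rangle\le C_t$.*

*Proof.* Insert $m$ cations near $x$ and $m$ anions near $y$. By Lemmas 2 and 3, the left side of Eq. (14) is at most $C_mZ(N)$. Equation (15) then gives

$$\big\langle\exp[-m\beta e(\Phi_x-\Phi_y)-C_m(h_x+h_y)^{4/5}]\big\rangle\le C_m.$$

Cauchy–Schwarz and Lemma 3 remove the last term, so $\langle\exp[-\tfrac12m\beta e(\Phi_x-\Phi_y)]\rangle\le C_m$. Exchanging $x$ and $y$ gives the other sign. Now average over $y$, and use Jensen's inequality with $\int\Phi_y\,dy=0$. ∎

### C. A divergence-free flow

Fix a small $\delta>0$. Let $G(\mathbf y)=\kappa(|\mathbf y|)\,\mathbf y/|\mathbf y|$, where $\kappa$ is smooth and satisfies:

- $\kappa=0$ on $[0,\delta]$, and $\kappa(r)=r$ for $r\ge1$;
- $r-2\delta\le\kappa(r)\le r$ and $0\le\kappa'\le1+3\delta$;
- $\kappa'\ge1$ for $r\ge2\delta$.

Thus $G$ collapses a small ball to a point. We have

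$$|G(\mathbf y)-G(\tilde{\mathbf y})|^2=[\kappa(r)-\kappa(\tilde r)]^2+\kappa(r)\kappa(\tilde r)\,|\mathbf y/r-\tilde{\mathbf y}/\tilde r|^2,$$

where $r=|\mathbf y|$ and $\tilde r=|\tilde{\mathbf y}|$. So $G$ stretches distances by a factor of at most $1+3\delta$. For points outside the radius $\sqrt\delta$, it multiplies distances by at least $1-2\sqrt\delta$.

For a cation $i$, put $\mathbf y_k=\mathbf r_k-\mathbf r_i$ and $d_k=\det DG(\mathbf y_k)$. Let $\Gamma_i$ be the configuration obtained by deleting $i$ and moving every other centre to $\mathbf r_k'=\mathbf r_i+G(\mathbf y_k)$, at fixed orientation. Define

$$\mathbf a_i=\hat{\mathbf x}\prod_{l\ne i}d_l,\qquad \mathbf a_k=\big[d_k-\operatorname{adj}DG(\mathbf y_k)\big]\hat{\mathbf x}\prod_{l\ne i,k}d_l,$$

$$\mathbf g^{(i)}=e^{\beta[H(\Gamma)-H(\Gamma_i)]}\,\mathbf a, \tag{16}$$

where adj is the adjugate matrix. This field moves the cation along $x$ while its neighbours step aside. It acts only on particles within distance 1 of $\mathbf r_i$, and it vanishes if any $|\mathbf y_k|\le\delta$.

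Since $DG\operatorname{adj}DG=d_k$, we have

$$\mathbf a\cdot\nabla\mathbf r_k'=\mathbf a_i+DG(\mathbf y_k)(\mathbf a_k-\mathbf a_i)=0.$$

So $\Gamma_i$ is constant along the flow. The columns of $\operatorname{adj}DG$ are divergence free (the Piola identity), which gives

$$\sum_{k\ne i}\nabla_k\cdot\mathbf a_k=\sum_{k\ne i}(\partial_xd_k)\prod_{l\ne i,k}d_l=-\nabla_i\cdot\mathbf a_i.$$

Therefore $e^{-\beta H}\mathbf g^{(i)}=e^{-\beta H(\Gamma_i)}\mathbf a$ is a divergence-free $C^1$ field on the whole configuration space. In other words,

$$\operatorname{Div}\mathbf g^{(i)}=0. \tag{17}$$

Put $w_i=\hat{\mathbf x}\cdot\mathbf g^{(i)}_i\ge0$ and $\mathbf b_i=\sum_{k\ne i}q_k(\mathbf y_k-G(\mathbf y_k))$. Since $\mathbf r_k=\mathbf r_k'+\mathbf y_k-G(\mathbf y_k)$, the charge flux is

$$\mathbf j_i\equiv\sum_kq_k\mathbf g_k^{(i)}=ew_i\hat{\mathbf x}+\mathbf g^{(i)}\cdot\nabla\mathbf b_i. \tag{18}$$

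We sum over cations to define $\mathbf g=\sum_i\mathbf g^{(i)}$ and $s=\Omega^{-1}\sum_iw_i$. We also set $\psi=(s+L^{-1/2})^{-1}$.

**Lemma 5.** *For a sufficiently small fixed $\delta$,*

$$\big\||\mathbf g|^2+|\nabla\mathbf g|^2\big\|_4\le C\Omega,\qquad \big\||\nabla s|^2\big\|_4\le\frac CL,\qquad \|\psi\|_{16}\le C,\qquad \langle s\rangle\ge c. \tag{19}$$

*Proof.* Let $Y_x$ denote a quantity of the form

$$Y_x=C_\delta\exp\big(\beta e|\Phi_x|+C\sqrt\delta\,h_x+C_\delta h_x^{4/5}\big),$$

with $C$ independent of $\delta$. Powers of $1+h_x$ and factors $C_\delta^{n_x}$ can be absorbed into $Y_x$. By Lemmas 3 and 4 and Hölder's inequality, $\|Y_x\|_{16}$ is bounded independently of $L$ once $\delta$ is small.

*Upper bounds.* Let $|\mathbf r_i-x|\le1$. We may assume that all $|\mathbf y_k|\ge\delta$, so the short-range energy of ion $i$ is at most $C_\delta n_x$ in absolute value.

The other pair energies that change involve only particles within distance 3 of $\mathbf r_i$. Let such a pair have separation $r$ in $\Gamma$ and $r'\le(1+3\delta)r$ in $\Gamma_i$. Equation (4) gives $|u(r)-Ar^{-12}|\le\delta r^{-12}+C_\delta$, and hence

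$$u(r)-u(r')\le C\delta\,r^{-12}-\delta\,r'^{-12}+C_\delta. \tag{20}$$

The charge $\tau=\rho(\Gamma)-\rho(\Gamma_i)$ is local, is bounded by $Cn_x$, and has total $e$. By Eq. (12), the electrostatic part of $H(\Gamma)-H(\Gamma_i)$ is

$$\int\tau\phi-\frac1{8\pi}\int|\nabla\phi_\tau|^2=e\Phi_x+O(n_xh_x^{1/2}+n_x^2). \tag{21}$$

The exponential in Eq. (16) is therefore at most $Y_xe^{-\beta\delta W'}$, where $W'$ is the sum of $r'^{-12}$ over these pairs.

Let $\partial_l$ be a translation or rotation of particle $l$. For $l$ near $i$, Eqs. (4) and (12) bound $\partial_l[H(\Gamma)-H(\Gamma_i)]$ by a polynomial in $h_x$ and $W'$. The powers of $W'$ are absorbed by $e^{-\beta\delta W'}$. For distant $l$, the derivative equals $\int\phi_\tau\,\partial_l\rho_l$. Since $\partial_l\rho_l$ is neutral, this is $O(n_xr_{il}^{-2})$. Also $|\mathbf a|+|\nabla\mathbf a|\le C_\delta^{\,n_x}$. Altogether,

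$$|\mathbf g^{(i)}|\le Y_x,\qquad |\partial_l\mathbf g^{(i)}|\le Y_x(1+r_{il})^{-2}. \tag{22}$$

Each particle is moved only by the cations within distance 1 of it. Summing Eq. (22) thus gives

$$|\mathbf g|^2\le\int Y_x^2\,dx,\qquad |\nabla\mathbf g|^2\le\iint\frac{Y_x^2\,n_y}{(1+|x-y|)^4}\,dx\,dy,$$

$$|\nabla s|^2\le\frac1{\Omega^2}\int n_y\Big(\int\frac{Y_x\,dx}{(1+|x-y|)^2}\Big)^2dy.$$

The kernel $(1+r)^{-4}$ is integrable, and the integral of $(1+r)^{-2}$ over the cell is $O(L)$. The inequalities of Minkowski and Hölder now give the first two bounds in Eq. (19).

*Lower bounds.* Call a cation isolated if no other centre lies within $\sqrt\delta$ of it. In that case every $d_k\ge1/2$, and $r'\ge(1-2\sqrt\delta)r$. Hence $u(r')-u(r)\le C\sqrt\delta\,r^{-12}+C_\delta$. Together with Eq. (21), this gives $1/w_i\le Y_x$.

A cation that is not isolated contributes at least $\delta^{-6}$ to $h(\mathbb T)$. So for small $\delta$, at least $N_s/2$ cations are isolated whenever $h(\mathbb T)\le K_0\Omega$. On that event, convexity gives

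$$s^{-16}\le\frac C\Omega\sum_{i\ \rm isolated}w_i^{-16}\le\frac C\Omega\int Y_x^{16}\,dx.$$

The complementary event has probability at most $e^{-c\Omega}$, and there $\psi\le L^{1/2}$. The last two bounds in Eq. (19) follow. ∎

Three dimensions entered through the finite self-energy in Eq. (12) and the integrability of $(1+r)^{-4}$. The corresponding integrals diverge in two dimensions.

## IV. Results

### A. Response to constant E

*Proof of Theorem 1.* Apply Lemma 1 with $B=J$ and $\mathbf V=\mathbf g$. The divergence term vanishes by Eq. (17). That equation also shows, on integrating by parts, that the last term of Eq. (18) has zero mean. Equipartition then gives, for either choice of current,

$$\langle fJ\rangle=\beta^{-1}\sum_i\langle j_{i,x}\rangle=\beta^{-1}e\Omega\langle s\rangle\ge c\Omega.$$

Since $\langle Jv\rangle=\Omega\sigma/\beta$, Eqs. (9) and (19) yield

$$c\Omega^2\le C\Omega^2\,\frac{1+|\zeta+\gamma|^2}{\lambda+\gamma}\operatorname{Re}\sigma.$$

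This is the lower bound in Eq. (5).

For the upper bound, note that $J$ has zero average over the momenta. By Eq. (10),

$$(\operatorname{Re}\langle Jv\rangle)^2\le\|J\|_2^2\,\|v-v_0\|_2^2\le C\Omega\,\frac{\operatorname{Re}\langle Jv\rangle}{\lambda+\gamma}.\qquad∎$$

At large friction the two bounds are both of order $1/\gamma$, so that dependence is sharp. The theorem applies equally to solutions, vapours of ion pairs, molten salts, ionic crystals and coexisting phases. Within this class of models, an apparent conductor–insulator transition can only be a drop to a small positive conductivity. The ultrasoft model of Ref. [7] joins the class once its clouds are smoothly truncated, an arbitrarily weak core is added, and a Langevin thermostat is used.

### B. Response to constant D

*Proof of Theorem 2(a).* At fixed $\Gamma$, the branches of $\mathbf M$ differ by vectors in $eL\mathbb Z^3$. So $X$ runs over a shifted lattice of spacing $\Delta=(4\pi\beta e^2/L)^{1/2}$, with weight $e^{-X^2/2}$. Poisson summation gives, for each fixed $m$ and uniformly in the shift,

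$$\Delta\sum X^me^{-X^2/2}=\int X^me^{-X^2/2}dX+O\big(\Delta^{-m}e^{-2\pi^2/\Delta^2}\big).$$

The other two directions behave in the same way. The distribution of $\Gamma$ is therefore the one at $\mathbf E=0$, up to a factor $1+O(e^{-cL})$. Given $\Gamma$, the moments of $X$ are those of a standard Gaussian to the same accuracy.

Now $\delta X=-(4\pi\beta/\Omega)^{1/2}\delta M_x$, while $M_{x,\rm wat}$ is a function of $\Gamma$ bounded by $C\Omega$. Equation (7) follows. ∎

The same argument shows that all moment bounds of Sec. III remain valid at constant $\mathbf D$.

*Proof of Theorem 2(b).* Equations (6) and (17) give

$$\operatorname{Div}_D\mathbf g^{(i)}=\beta\,\mathbf E\cdot\mathbf j_i,\qquad \mathbf g^{(i)}\cdot\nabla\mathbf E=-4\pi\mathbf j_i/\Omega.$$

To cancel the backflow term in Eq. (18), define

$$\tilde{\mathbf g}=\sum_i(1-\beta\,\mathbf E\cdot\mathbf b_i)\,\mathbf g^{(i)}.$$

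The product rule gives

$$\operatorname{Div}_D\tilde{\mathbf g}=\beta eE_x\Omega s+\sum_i\Big[\frac{4\pi\beta}{\Omega}\,\mathbf b_i\cdot\mathbf j_i-\beta^2(\mathbf E\cdot\mathbf b_i)(\mathbf E\cdot\mathbf j_i)\Big].$$

The last sum has bounded $\|\cdot\|_4$ norm, by Eq. (22) and because $\|\mathbf E\|_r=O(\Omega^{-1/2})$ for every $r$. Furthermore $|\mathbf b_i|+|\nabla\mathbf b_i|\le Cn_x$ and $|\partial_l\mathbf E|\le C/\Omega$. So the terms of $\tilde{\mathbf g}$ obey Eq. (22) with an extra factor $1+|\mathbf E|$, and $\tilde{\mathbf g}$ obeys the first bound in Eq. (19).

Take $\mathbf V=\Omega^{-1/2}\psi\,\tilde{\mathbf g}$. We have $\nabla\psi=-\psi^2\nabla s$ and $s\psi=1-L^{-1/2}\psi$. Lemma 5 and Hölder's inequality then give

$$\langle|\mathbf V|^2+|\nabla\mathbf V|^2\rangle\le C,\qquad \big\|\operatorname{Div}_D\mathbf V-e\sqrt{4\pi\beta}\,X\big\|_2\le CL^{-1/2}.$$

Apply Lemma 1 with $B=X$ and $\zeta=\lambda$. We have $\langle fX\rangle=0$, since $f$ is odd in the momenta. By Eq. (10), $\hat{\mathcal C}=\langle Xv\rangle\ge\lambda\|v\|_2^2$. Therefore

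$$\hat{\mathcal C}\le C\Big[\frac{1+(\lambda+\gamma)^2}{\lambda+\gamma}\,\hat{\mathcal C}\Big]^{1/2}+C\Big[\frac{\hat{\mathcal C}}{\lambda L}\Big]^{1/2}.$$

This gives Eq. (8) for $\lambda\le1$. For $\lambda>1$, it is enough that $\hat{\mathcal C}\le\langle X^2\rangle/\lambda$. ∎

To interpret the result, consider a small step $\delta D$ along $x$ at time zero. By the fluctuation–dissipation theorem and part (a), the linear responses are

$$\frac{\delta\langle E_x(t)\rangle}{\delta D}=\mathcal C(t),\qquad \frac{4\pi\,\delta\langle P_{x,\rm wat}(t)\rangle}{\delta D}=\langle B(t)X(0)\rangle,$$

up to $O(e^{-cL})$. Here $B=(4\pi\beta/\Omega)^{1/2}\delta M_{x,\rm wat}$.

The fraction of the step that is still unscreened, averaged over a time $1/\lambda$, is thus

$$\lambda\hat{\mathcal C}(\lambda)\le C\lambda(\gamma+\gamma^{-1})+C/L.$$

In a dielectric this fraction would tend to $1/\epsilon>0$ as $\lambda\to0$. By time reversal and Eq. (10), the same average of the solvent response is at most $\|B\|_2(\lambda\hat{\mathcal C})^{1/2}$ in absolute value. CS observed relaxation over about a nanosecond in dilute solution [2]. Under Langevin dynamics at fixed concentration, the field relaxation time may be long, but it stays bounded as the cell grows.

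## V. Summary

We have proved that a three-dimensional 1:1 electrolyte with repulsive cores and an explicit polar solvent conducts under Langevin dynamics, at every positive temperature and concentration. The Green–Kubo conductivity has a Drude-type lower bound that is independent of the size of the cell. At constant displacement, the Maxwell field relaxes on a time scale that remains bounded in the thermodynamic limit. The conducting behaviour assumed by CS is therefore a consequence of the Hamiltonian and the thermostat.

The result has clear limits. The constants are far too crude to estimate a measured conductivity. We bound the conductivity uniformly in $L$ but do not prove that it converges. The statements concern linear response, and they do not control the steady current at a finite field. Finally, the lower bound on the static conductivity vanishes as $\gamma\to0$, so Newtonian and Nosé–Hoover dynamics remain open.
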